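\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,times}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Betarv}{Beta}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\xrightarrow{(d)}}

\title{Limit laws for all diminishing urn models with two colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Urn models, Limiting distribution, Phase transition, Coupling}
\subjclass[2020]{60F05, 60C05, 60J27}

\begin{document}

\begin{abstract}
Hwang, Kuba and Panholzer found the limit laws of the number of balls left
in the pills problem and in a few other exactly solvable diminishing urns.
We determine the limit laws for every two-color urn of their Types A and B,
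however the initial numbers of balls tend to infinity. A quadratic
polynomial formed from the transition matrix decides which law occurs. Near
the line given by its largest root, the number of survivors changes from a
power of the initial size to a logarithm, and then to a bounded random
variable, as the ratio of the eigenvalues passes $1/2$. The proofs use
martingales and a coupling of lattice paths, and need no exact solution.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diminishing urn models}

An urn initially holds $n$ white and $m$ black balls. Balls are drawn
uniformly at random. A white draw adds the first row $r_1$, and a black draw
the second row $r_2$, of the matrix
\[
  M=\begin{pmatrix}-a&-b\\ c&-d\end{pmatrix}
\]
to the state $(W,B)$, the current numbers of white and black balls. The
entries are integers, $a,b,d\ge0$, and neither row is zero. Fix integers
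$h,h'\ge0$. The following two types were introduced in \cite{HKP}, where the
minus signs are absorbed in the letters.
\begin{description}
\item[Type A] Here $c>0$ and $d>0$, and the urn stops when $B\le h$. To keep
$W$ nonnegative, we assume that $a=0$ or that $a$ divides $c$ and $n$. We put
$h'=0$.
\item[Type B] Here $c\le0$, and the urn stops when $B\le h$ or $W\le h'$.
\end{description}
The initial state is not absorbing, and the last draw may overshoot the
wall. Let $X=X_{n,m}$ be the final value of $W$; in Type B we replace it by
$0$ if it is at most $h'$. The black survivors in Type B are obtained by
exchanging the colors. The coset of a state modulo $\Z r_1+\Z r_2$ never
changes, and we call it the \emph{class} of the state.

The limit laws of $X$ have so far been found for special families of
matrices. Drmota and Javanian \cite{DJ} gave analytic conditions for
asymptotic normality when $m/n$ stays in a compact subset of $(0,\infty)$.
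They asked for conditions on the entries of $M$, and left the non-normal
cases open. We give a complete classification in
Theorem~\ref{th:tri} ($b=0$), Theorem~\ref{th:gen} ($b>0$) and
Theorem~\ref{th:sing} (singular $M$). For every urn of Type A or B, every
sequence of initial states with $n+m\to\infty$ has a subsequence to which
one of the cases of these theorems applies.

\subsection{Examples}

\paragraph{\emph{\textbf{The pills problem.}}} This is the urn $a=c=d=1$,
$b=h=0$ of Knuth and McCarthy \cite{KM}; see also \cite{BP,Cur}. Theorem~1
of \cite{HKP} gives the generating function of $X$, and shows that
$X/(n/m+\log m)$ is asymptotically exponential as $m\to\infty$, while
$X/n\tod\Betarv(1,m)$ for fixed $m$. Theorem~3 there treats $d=2$, $h=1$ and
even $m$. Kuba and Panholzer extended these results to $b=0$, $c\ge0$,
$a\mid c$, by moments \cite{KP1} and by death processes \cite{KP2}. The part
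$c\ge0$ of Theorem~\ref{th:tri} is essentially theirs. We prove it together
with the part $c<0$.

\paragraph{\emph{\textbf{The cannibal urn.}}} The urn of Pittel \cite{Pit},
also studied in \cite{HKP}, is the case $a=h=0$, $b=c=1$, $d=2$, once $m$ is
lowered by one. Kuba \cite{Kub1} obtained normal and Poisson laws for $a=0$
and $d=b+c$. For a fixed ratio $n/m$, normality in such models follows from
the general theory of density dependent processes \cite[Chapter~11]{EK}. What
we add is the exact range in which it holds.

\paragraph{\emph{\textbf{The OK Corral.}}} Take $a=d=0$, $b=1$, $c=-1$. For
$n=m$ the number of survivors has order $m^{3/4}$ \cite{WM}, and its limit
law is due to Kingman \cite{Kin}; see \cite{KV,Kub2} and their references
for refinements and for diagonal and antidiagonal matrices. Turner
\cite{Tur} explained the exponent by a general theorem on Markov processes
near a saddle point. Her theorem contains, in essence, the scaling limit in
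Theorem~\ref{th:gen}(iii) when $\det M<0$ and the urn starts on the critical
line. Our Lemma~\ref{le:leave} follows the same idea. When $\det M>0$ the
origin is not a saddle, and logarithmic and discrete laws appear.

\subsection{The mean path}

Put $\delta=\det M=ad+bc$, which is positive in Type A. We assume
$\delta\ne0$ until Section~\ref{se:sing}; there are then $|\delta|$ classes.
Vectors are rows, $e_1,e_2$ are the unit vectors, and $|\cdot|$ is the
$\ell^1$-norm. The \emph{mean path} from $z=(n,m)$ is $z_t=ze^{tM}$. Its
ratio $r=z_{t,1}/z_{t,2}$ satisfies
\[
  \dot r=q(r),\qquad q(r):=br^2-(a-d)r+c .
\]
We say that the urn has a \emph{critical line} if $b>0$ and $q$ has a
nonnegative root, or if $b=0$, $c<0$ and $2a\le d$. In that case let $\rho$
be the largest root of $q$, and put
\[
  \lambda=d+b\rho,\qquad \mu=a-b\rho,\qquad \sigma=\mu/\lambda,\qquad
  U=W-\rho B,\qquad u=n-\rho m .
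\]
We have $\lambda+\mu=a+d$, $\lambda\mu=\delta$ and
$\lambda-\mu=q'(\rho)\ge0$. So $-\lambda$ and $-\mu$ are the eigenvalues of
$M$, $\lambda>0$, and $0<|\sigma|\le1$. A white draw changes $U$ by $-\mu$,
and a black draw changes it by $\rho\mu$. If $\sigma<1$, put
$\kappa=b/(\lambda-\mu)$ and $S=B+\kappa U$. Along the mean path,
\begin{equation}\label{eq:mean}
  U=ue^{-\mu t},\qquad S=(m+\kappa u)e^{-\lambda t}\quad(\sigma<1),\qquad
  B=(m-but)e^{-\lambda t}\quad(\sigma=1).
\end{equation}

An urn with a critical line is \emph{small} if $\rho>0$ and $\sigma\le1/2$,
and \emph{large} otherwise. The names come from the similar dichotomy for
growing urns \cite{Jan}. For $\sigma<1$ we measure the distance from the line
by $\theta=u/s_m$, where $s_m>0$ is given by
\begin{equation}\label{eq:sm}
  s_m^2=\begin{cases}
  \mu^2\rho(1+\rho)\,m/(\lambda-2\mu),&\text{small, }\sigma<1/2,\\
  \mu^2\rho(1+\rho)\,m\log m/\lambda,&\text{small, }\sigma=1/2,\\
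  m^{2\sigma},&\text{large.}
  \end{cases}
\end{equation}
For $\sigma=1$ we put $\theta=ue^{-\lambda m/(bu)}$ if $u>0$, and $\theta=0$
if $u\le0$.

Below, $C$ and $\eps$ are positive constants that may change at each
occurrence, $\N$ is a standard normal variable with distribution function
$\Phi$, and ``w.h.p.'' means with probability tending to one. We pass to
subsequences freely when proving convergence.

\section{Continuous time}

\subsection{The embedding}

Let $Z_t=(W_t,B_t)$ be the Markov process on $\Z^2$ that starts at $z$, jumps
by $\sgn(W)r_1$ at rate $|W|$, and jumps by $\sgn(B)r_2$ at rate $|B|$. Up to
the absorption time $\tau$ its jump chain is the urn. This is the embedding
of Athreya and Karlin \cite{AK}, with signs, as in \cite{AGJM}, to make the
drift equal to $ZM$ everywhere. Since $|Z_t|$ is dominated by a linear birth
process, $Z_te^{-tM}$ is a square-integrable martingale.

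Let $\tau_B$ be the first time that $B_t\le h$. In Type A, $\tau=\tau_B$. In
Type B, up to time $\tau_B$, the coordinate $W$ can increase only from a
negative value, and only by $a$. Hence
\begin{equation}\label{eq:wall}
  \text{in Type B, if $t\le\tau_B$ and $W_t>h'+a$, then $W_s>h'$ for all
  $s\le t$.}
\end{equation}
In Type B with $a>0$, the quantity $\lceil W/a\rceil$ does not increase
before $\tau$, and it leaves the value $j$ at rate at least $a(j-1)+1$. The
sum of the corresponding exponential variables has mean $a^{-1}\log n+O(1)$
and bounded variance, so
\begin{equation}\label{eq:tau}
  \tau\le a^{-1}\log n+O_P(1).
\end{equation}

We use the following form of the martingale central limit theorem
\cite[\S5.5]{LS}. Take a sequence of square-integrable martingales, each
started at $0$ and run up to a deterministic time. If their jumps are bounded
by constants tending to $0$, and their final predictable quadratic variations
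tend to $1$ in probability, then their final values converge in distribution
to $\N$.

Put $\Lambda(t)=\int_0^te^{(\lambda-2\mu)s}\,ds$ for a small urn, and
$\Lambda(t)=\min(t,1)$ for all other urns. Let
\[
  \phi(t)^2=\E\sup_{(t-1)^+\le s\le t}|Z_s-z_s|^2 .
\]

\begin{lemma}\label{le:mom}
The following estimates hold for all $t\ge0$ if there is a critical line, and
on bounded intervals of $t$ otherwise:
\begin{gather}
  \sum_{i=1}^2\int_0^t\E|Y_{s,i}|\,\bigl|e_ie^{(t-s)M}\bigr|^2ds
  \le C\Lambda(t)\,\E|Y_t|
  \qquad(Y_s=Z_s\text{ or }Y_s=Z_s-z_s),\label{eq:jensen}\\
  \phi(t)^2\le C\Lambda(t)\bigl(|z_t|+\Lambda(t)\bigr).\label{eq:phi}
\end{gather}
If there is a critical line and $0<\sigma<1$, then also
\begin{equation}\label{eq:phi2}
  \phi(t)^2\le C(1+|z|e^{-\mu t}).
\end{equation}
\end{lemma}

\begin{proof}
Since $Y_s=\E(Y_t\mid\mathcal F_s)e^{-(t-s)M}$, the left side of
\eqref{eq:jensen} is at most $\E|Y_t|\int_0^tf(s)\,ds$, where
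$f(s)=\sum_i|e^{-sM}e_i^{\top}|\,|e_ie^{sM}|^2$. The function $f$ is locally
bounded. It is $O(e^{(\lambda-2\mu)s})$ if $\sigma<1$, and
$O((1+s)^3e^{-\lambda s})$ if $\sigma=1$. If $\rho=0$, then $c=0$ and
$0<a\le d$. The first column of $e^{-sM}$ is then $(e^{as},0)^\top$ and the
second row of $e^{sM}$ is $(0,e^{-ds})$, so $f(s)=O((1+s)^2e^{-as})$. This
proves \eqref{eq:jensen}.

Doob's inequality for the martingale $(Z_s-z_s)e^{(t-s)M}$, $s\le t$,
together with $r_i=e_iM$, gives
\begin{equation}\label{eq:doob}
  \phi(t)^2\le C\sum_i\int_0^t\E|Z_{s,i}|\,\bigl|e_ie^{(t-s)M}\bigr|^2ds .
\end{equation}
Thus $\phi(t)^2\le C\Lambda(t)(|z_t|+\phi(t))$, which implies
\eqref{eq:phi}. For \eqref{eq:phi2}, put $y(t)=1+|z|e^{-\mu t}$ and
$R=\sup_{s\le t_1}\phi(s)^2/y(s)$. For $s\le t\le t_1$ we have
$\E|Z_s|\le C(1+\sqrt R)y(s)$ and $y(s)\le e^{\mu(t-s)}y(t)$. Since
$|e_ie^{sM}|\le Ce^{-\mu s}$, \eqref{eq:doob} gives $R\le C(1+\sqrt R)$,
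uniformly in $t_1$.
\end{proof}

\subsection{Leaving the critical line}

\begin{lemma}\label{le:leave}
Let $\rho>0$, $\sigma<1$, $m\to\infty$ and $u=o(m)$. Suppose that either
\begin{itemize}
\item[(a)] $\theta\to\pm\infty$, and put $\omega=|u|$, $\zeta=\pm1$; or
\item[(b)] the urn is small and $\theta\to x\in\mathbb R$, and put
$\omega=s_m$, $\zeta=x+\N$.
\end{itemize}
Define $t_*$ and $L$ by $L=me^{-\lambda t_*}=\omega e^{-\mu t_*}$, so that
$L=(\omega/m^\sigma)^{1/(1-\sigma)}\to\infty$ and $t_*\to\infty$. Then
\[
  L^{-1}(U_{t_*+s},S_{t_*+s})\tod(\zeta e^{-\mu s},e^{-\lambda s})
\]
uniformly on compact intervals of $s$, and
$\lim_{A\to\infty}\limsup\PP\{\tau\le t_*-A\}=0$. In case \textup{(a)},
$\Lambda(t_*)=o(L)$.
\end{lemma}

\begin{proof}
Let $I=m\int_0^{t_*}e^{(2\mu-\lambda)t}dt$. For a large urn,
$I=O(\omega^2/L)$ and $\Lambda\le1$. For a small urn, $I=O(s_m^2)$ and
$\Lambda(t_*)=LI/\omega^2$. Hence $I/\omega^2$ and $\Lambda(t_*)/L$ tend to
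zero in case (a) and are bounded in case (b). In case (b) we also have
$\mu^2\rho(1+\rho)I\sim s_m^2$; for $\sigma=1/2$ this is because
$t_*\sim\lambda^{-1}\log m$.

Fix $A$ and let $t\le t_*+A$. By \eqref{eq:mean},
\[
  |z_t-me^{-\lambda t}(\rho,1)|\le C\omega e^{-\mu t}
  =Cme^{-\lambda t}e^{-(\lambda-\mu)(t_*-t)} .
\]
By \eqref{eq:phi}, $\phi(t)^2\le CLme^{-\lambda t}$. Therefore
\begin{equation}\label{eq:near}
  \E|Z_t-me^{-\lambda t}(\rho,1)|\le Cme^{-\lambda t}e^{-\eps(t_*-t)} .
\end{equation}
The martingale $e^{\lambda t}S_t$ starts at $m+\kappa u\sim m$, and by
\eqref{eq:near} its variance at $t_*+A$ is $O(m^2/L)$. So
$e^{\lambda t}S_t/m\to1$ in probability, uniformly for $t\le t_*+A$.

The martingale $Y_t=e^{\mu t}U_t$ starts at $u$, and
\[
  \langle Y\rangle_t=\mu^2\int_0^te^{2\mu s}(|W_s|+\rho^2|B_s|)\,ds .
\]
By \eqref{eq:near}, $\E\langle Y\rangle_{t_*}=O(I)$, and the expected
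increment of $\langle Y\rangle$ over $[t_*-A,t_*+A]$ is $O(\omega^2/L)$.
Doob's inequality gives $\sup_{t\le t_*}|Y_t|=O_P(\omega)$ and
$\sup_{|s|\le A}|Y_{t_*+s}-Y_{t_*}|=o_P(\omega)$. In case (a) it also gives
$Y_{t_*}/\omega\to\zeta$. In case (b), \eqref{eq:near} gives
\[
  \E\bigl|\langle Y\rangle_{t_*}-\mu^2\rho(1+\rho)I\bigr|
  \le Cm\int_0^{t_*}e^{(2\mu-\lambda)t-\eps(t_*-t)}dt=o(I).
\]
The jumps of $Y$ up to $t_*$ are $O(1+\omega/L)=o(\omega)$. So
$Y_{t_*}/\omega\tod\zeta$ by the central limit theorem, and the first claim
follows.

Finally, w.h.p.\ for all $t\le t_*-A$ we have $S_t\ge L/2$ and
\[
  |U_t|/S_t\le2e^{-(\lambda-\mu)A}\sup_{s\le t_*}|Y_s|/\omega .
\]
When this ratio is small, $B=S-\kappa U$ and $W=\rho B+U$ are both at least
$\eps L$. This proves the claim about $\tau$.
\end{proof}

\section{The pills problem and the urns with $b=0$}

\subsection{Counting back from the last black draw}

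Let $b=0$, so that $a,d>0$. Put $\sigma=a/d$ and fix the class. The process
$B_t$ is autonomous and reaches the wall after $K=\lceil(m-h)/d\rceil$ black
draws. Before that it takes the values $d(\beta+i)$, $i=K-1,\dots,0$, where
$\beta=m/d-K+1>0$ depends only on the class. We write its holding times as
$E_i/(d(\beta+i))$ with independent standard exponential variables $E_i$,
and use the same sequence $(E_i)$ for all $K$. Put
\[
  p_j=\exp\Bigl(-\sigma\sum_{i<j}\frac{E_i}{\beta+i}\Bigr),\qquad
  g=nK^{-\sigma}+c\sum_{k=1}^Kk^{-\sigma}.
\]
Comparing moments shows that $p_j^{1/\sigma}$ has the law
$\Betarv(\beta,j)$. Almost surely
$\sum_{i<j}(E_i-1)=O(j^{1/2+\eps})$ for every $\eps>0$. Partial summation
therefore gives, almost surely,
\begin{equation}\label{eq:pj}
  p_j=(G/j)^\sigma\bigl(1+O(j^{-1/2+\eps})\bigr),
\end{equation}
where $G$ has the Gamma density $t^{\beta-1}e^{-t}/\Gamma(\beta)$.

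Let $W^{(j)}$ be the value of $W$ at the first moment when $j$ black draws
remain. Thus $W^{(K)}=n$ and $W^{(0)}=W_{\tau_B}$. In the following
calculation $n$ may be any integer. Conditionally on $(E_i)$, the process
$e^{a(t-\tau_B)}W_t$ is a martingale plus jumps $cp_i$ at the black draws. So
$p_jW^{(j)}$ has conditional mean
\[
  A_j=np_K+c\sum_{j\le i<K}p_i .
\]
Its conditional variance $v_j$ is the integral of
$a^2e^{2a(t-\tau_B)}\E(|W_t|\mid(E_i))$ up to that moment, whence
\[
  v_j\le a\sum_{j<i\le K}(p_{i-1}-p_i)\bigl(|A_i|+\sqrt{v_j}\bigr).
\]
Inserting $|A_i|\le|A_j|+|c|\sum_{j\le l<i}p_l$, we get
\begin{equation}\label{eq:vj}
  v_j\le C\Bigl(p_j|A_j|+p_j^2+|c|\sum_{j\le l<K}p_l^2\Bigr).
\end{equation}

\subsection{Continuous limit laws}

If $m$ is fixed and $n\to\infty$, then $A_0=np_K+O(1)$ and $v_0=O(n)$. So
$W^{(0)}/n\to p_K$ in probability.

Let $m\to\infty$, and put $g^*=|n|K^{-\sigma}+|c|\sum_{k\le K}k^{-\sigma}$.
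By \eqref{eq:pj} and \eqref{eq:vj}, almost surely
$A_0=G^\sigma g+o(g^*)+O(1)$ and $v_0=O(g^*+1)$. If $\sigma>1/2$ or $c=0$,
more is true. The sum $c\sum_{k\le K}(p_{k-1}-(G/k)^\sigma)$ then converges,
and $nK^{-\sigma-1/2+\eps}=o(|g|+1)$ for small $\eps$. Hence, almost surely,
\begin{equation}\label{eq:A0}
  A_0=G^\sigma g+c\sum_{k\ge1}\bigl(p_{k-1}-(G/k)^\sigma\bigr)+o(|g|+1),
  \qquad v_0=O(|g|+1),
\end{equation}
where the series is omitted if $c=0$. Chebyshev's inequality now shows that
\begin{equation}\label{eq:LLN}
  W^{(0)}/g\tod G^\sigma\quad\text{if $|g|\to\infty$, and either
  $g^*=O(|g|)$ or $\sigma>1/2$.}
\end{equation}
This covers $|g|\to\infty$ for every urn that is not small.

For a small urn, $\rho=|c|/(d-a)$, $S=B$ and $g=uK^{-\sigma}+O(1)$. So
\eqref{eq:LLN} applies when $|u|\ge\eps m$. When $u=o(m)$, we apply it at the
time $t_*$ of Lemma~\ref{le:leave}, when $(U,B)/L$ is asymptotically
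$(\zeta,1)$ and $\zeta\ne0$ almost surely. Since
$L(L/d)^{-\sigma}\sim\omega K^{-\sigma}$, the Markov property gives
\begin{equation}\label{eq:prod}
  W^{(0)}/(\omega K^{-\sigma})\tod\zeta G^\sigma,
\end{equation}
with $\zeta$ and $G$ independent.

These results transfer to $X$. Indeed $X=W^{(0)}$ if $W^{(0)}>h'+a$, by
\eqref{eq:wall}, and $X=0$ if $W^{(0)}\le0$.

\subsection{Discrete limit laws}

Let $m\to\infty$ and $g\to x\in\mathbb R$ in an urn that is not small. Then
$c=0$ or $\sigma>1/2$; if $c>0$, even $\sigma>1$. By \eqref{eq:A0}, $A_0$
tends almost surely to a limit $A_\infty$. By \eqref{eq:pj} and
\eqref{eq:vj}, $\limsup_Kv_j\to0$ almost surely as $j\to\infty$.

Compare two members of the sequence, marking the second with a prime. As the
class is the same, $W^{(j)}\equiv W'^{(j)}\pmod a$. From that moment on, we
couple the two processes so that $|W-W'|$ decreases by $a$ at rate $|W-W'|$
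and otherwise stays constant. Since $A_j-A_j'=A_0-A_0'$, we get for $i<j$
\[
  \PP\{W^{(i)}\ne W'^{(i)}\mid(E_l)\}\le
  p_i^{-1}\Bigl(|A_0-A_0'|+\sqrt{v_j}+\sqrt{v_j'}\Bigr).
\]
Let $K,K'\to\infty$ and then $j\to\infty$. By dominated convergence, the law
of $W^{(i)}$ is a Cauchy sequence in total variation, for each fixed $i$.

In Type A, $X=W^{(0)}$, and we are done. Here
$nK^{-\sigma}$ tends to some $\eta\ge0$. Given $(E_i)$, the variable $X/a$ is
a sum of independent binomial variables with parameters $(n/a,p_K)$ and
$(c/a,p_i)$, $i<K$. Therefore, for $0\le v\le1$,
\begin{equation}\label{eq:pgf}
  \E v^{X/a}\to\E\Bigl(e^{(v-1)\eta G^\sigma/a}
  \prod_{i\ge0}\bigl(1+(v-1)p_i\bigr)^{c/a}\Bigr).
\end{equation}
This law has unbounded support.

In Type B we must also watch the white wall. If $n=o(K^\sigma)$, then
\eqref{eq:tau} and $\tau_B=d^{-1}\log K+O_P(1)$ show that $X=0$ w.h.p.
Otherwise, consider the limit $(A_\infty+|c|\sum_{l<i}p_l)/p_i$ of the
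conditional mean of $W^{(i)}$. As $i\to\infty$ it is asymptotic to
\[
  \frac{|c|\,i}{1-\sigma}\quad(c<0,\ \sigma<1),\qquad
  |c|\,i\log i\quad(c<0,\ \sigma=1),\qquad
  \eta i^\sigma\quad(c=0\text{ or }\sigma>1),
\]
where $\eta=\lim nK^{-\sigma}>0$ in the last case. By \eqref{eq:vj} the
conditional variance is at most of the same order. So
$W^{(i)}-|c|i\to\infty$ in probability, as first $K$ and then $i$ tend to
infinity. By \eqref{eq:wall}, the urn is still running when $i$ black draws
remain, with probability close to one. The Markov property at that moment
shows that the law of the absorbing state converges in total variation. The
remaining draws are all black, or all white, with positive probability. So
the limiting numbers of white and of black survivors both have unbounded
support.

Interleaving two sequences shows that the limit depends only on $x$ and the
class. We have proved the following theorem.

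\begin{theorem}\label{th:tri}
Let $b=0$ and $ad>0$, and fix the class. Put $\theta=u/s_m$ if the urn is
small, that is, if $c<0$ and $2a\le d$. Put $\theta=g$ otherwise.
\begin{itemize}
\item[(i)] If $m$ is fixed and $n\to\infty$, then
$X/n\tod\Betarv(\beta,K)^{a/d}$.
\end{itemize}
In the remaining cases $m\to\infty$.
\begin{itemize}
\item[(ii)] If $\theta\to\infty$, then $X/g\tod G^{a/d}$, where $G$ is a
Gamma variable with parameter $\beta$.
\item[(iii)] If the urn is small and $\theta\to x\in\mathbb R$, then
$X/(s_mK^{-a/d})\tod(x+\N)^+G^{a/d}$, with $\N$ and $G$ independent.
\item[(iv)] If the urn is not small and $\theta\to x\in\mathbb R$, then $X$
converges in total variation to a law that depends only on $x$ and the class.
It is the point mass at $0$ if $c\le0$ and $n=o(m^{a/d})$, and it has
unbounded support otherwise. In Type A it is given by \eqref{eq:pgf}.
\item[(v)] If $\theta\to-\infty$, then $X=0$ w.h.p.
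\end{itemize}
\end{theorem}

For the pills problem, $\beta=1$ and $g=n/m+\sum_{k\le m}1/k$, so (i) and
(ii) are the limit laws of \cite[Theorem~1]{HKP}. For its variant with $d=2$
and $h=1$, we get $\beta=1$ for even $m$ and $\beta=3/2$ for odd $m$.

\section{The cannibal urn, the OK Corral and the urns with $b>0$}

\subsection{The Poisson range}\label{ss:poi}

Let $b>0$, $n\to\infty$ and $m^2/n\to\gamma<\infty$. Let $J$ be the number of
black draws, and fix $j$. As long as at most $j$ black draws have occurred,
the state after $i$ draws has $B=m-bi+O(1)$ and $W+B=n+O(m)$. The next draw
is then black with probability $(m-bi)^+/n+O(1/n)$, and there are only $O(m)$
such draws. With an error of probability $O(m/n)$, we may thus couple
$\min(J,j)$ with $\min(J',j)$, where $J'$ is a sum of independent indicators
with means $(m-bi)^+/n$, $i\ge0$. Hence $J$ is asymptotically Poisson with
mean $\gamma/(2b)$.

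A black draw can end the process only if $B\le h+d$, so the last draw is
white w.h.p. The number of white draws is then determined by $J$, and
\begin{equation}\label{eq:poi}
  X=n+cJ-a\lceil(m-h-dJ)/b\rceil\qquad\text{w.h.p.}
\end{equation}

\subsection{The normal range}

Let $m\to\infty$ and $m^2/n\to\infty$, where $n=0$ is allowed. Suppose that
there is no critical line or that $\theta\to\infty$. Then $q>0$ on
$[n/m,\infty)$, and the mean path reaches a point $(\xi,0)$ at time $T$. We
define $V$ together with these quantities by
\begin{equation}\label{eq:TV}
\begin{gathered}
  T=\int_{n/m}^\infty\frac{dr}{q(r)},\qquad (n,m)e^{TM}=(\xi,0),\\
  V=\frac{\delta^2\xi}{b^2}\int_0^T\sum_{i=1}^2
  (e^{-sM})_{1i}\bigl((e^{sM})_{i2}\bigr)^2ds .
\end{gathered}
\end{equation}
Both terms of the integrand are nonnegative, since
$\xi(e^{-sM})_{1i}=z_{T-s,i}$. Write $\Lambda=\Lambda(T)$,
$\Delta=\sqrt{\xi\Lambda}$ and $T_1=\min(T,1)$.

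\smallskip\noindent\textbf{Orders of magnitude.} We claim that
\begin{gather}
  \Lambda=o(\xi),\qquad |z_t|\ge\eps\xi e^{\eps(T-t)}\quad(0\le t\le T),
  \qquad\Delta\to\infty,\label{eq:ord1}\\
  \Delta=o(\xi T_1),\qquad\Lambda\Delta=o(V),\qquad1+\Lambda=o(\sqrt V).
  \label{eq:ord2}
\end{gather}
If $T\to0$, then $T\sim m/(bn)$, $\xi\sim n$, $\Lambda\asymp m/n$,
$\Delta\asymp\sqrt m$ and $V\sim\delta^2m^2/(2b^3n)$. All claims follow.

Otherwise we may assume $T\ge\eps$. Then \eqref{eq:ord2} follows from
\eqref{eq:ord1} and the bound $V\ge\eps\xi\Lambda$. This bound is clear when
$\Lambda$ is bounded. For a small urn it follows from the term $i=1$ in
\eqref{eq:TV}, because $(e^{-sM})_{11}\sim\rho\kappa e^{\lambda s}$ and
$(e^{sM})_{12}\sim-\kappa e^{-\mu s}$ as $s\to\infty$.

If $T$ is bounded, then $\xi\asymp n+m$ and \eqref{eq:ord1} is clear. If
$T\to\infty$, there is a critical line and $u=o(m)$. The bound on $|z_t|$
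then follows from \eqref{eq:mean}. For a large urn, $\Lambda\le1$, and
\eqref{eq:mean} gives $\xi\asymp\theta^{1/(1-\sigma)}$ if $\sigma<1$ and
$\xi=\theta$ if $\sigma=1$. For a small urn, $T=t_*+O(1)$ and $\xi\asymp L$,
so Lemma~\ref{le:leave}(a) gives $\Lambda=o(\xi)$. This proves the claims.

\smallskip\noindent\textbf{The absorption time.} By \eqref{eq:phi},
$\phi(t)^2\le C\Lambda|z_t|$ for $t\le T+T_1$. We sum over unit intervals,
using \eqref{eq:ord1}, and obtain
\[
  \sup_{t\le T}\frac{|Z_t-z_t|}{|z_t|}=o_P(1),\qquad
  \sup_{|t-T|\le T_1}|Z_t-z_t|=O_P(\Delta).
\]
The quotient $z_{t,2}/|z_t|$ is a function of $T-t$ alone. It decreases on
$[0,T]$, and it vanishes at $t=T$ with derivative $-b$. Hence
$z_{t,2}\ge\eps\min(1,T-t)|z_t|$ on $[0,T]$, and
$z_{t,2}\le-\eps(t-T)\xi$ for small positive $t-T$. It follows that
$\tau_B=T+O_P(\Delta/\xi)$ and $W_{\tau_B}=\xi+O_P(\Delta)$. By
\eqref{eq:wall}, $X=W_{\tau_B}$ w.h.p.

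Put $\ell=(1,-a/b)^\top$. Then $W_{\tau_B}=Z_{\tau_B}\ell+O(1)$, $r_1\ell=0$
and $r_2\ell=\delta/b$. For fixed $R$, the expected number of jumps $\pm r_2$
within time $R\Delta/\xi$ of $T$ is $O(\Delta^2/\xi)=O(\Lambda)$. By
\eqref{eq:ord2},
\[
  X=Z_T\ell+o_P(\sqrt V).
\]

\smallskip\noindent\textbf{The fluctuations.} The martingale
$Y_t=Z_te^{(T-t)M}\ell$ runs from $\xi$ to $Z_T\ell$. A jump $r_i$ changes it
by $(\delta/b)(e^{(T-t)M})_{i2}$. This is bounded unless $T\to\infty$ and
$\mu<0$, in which case it is $O(e^{-\mu T})=O(\Lambda)$. So the jumps are
$o(\sqrt V)$. Moreover,
\[
  \langle Y\rangle_T=\frac{\delta^2}{b^2}\int_0^T\sum_i|Z_{t,i}|
  \bigl((e^{(T-t)M})_{i2}\bigr)^2dt ,
\]
and replacing $Z$ by $z$ here gives $V$. By \eqref{eq:jensen},
$\E|\langle Y\rangle_T-V|\le C\Lambda\Delta=o(V)$. The central limit theorem
now gives $(X-\xi)/\sqrt V\tod\N$.

\subsection{Coalescence}

When the urn is nearly emptied before absorption, the limit law is discrete.
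We show that it exists by making two lattice paths meet.

\begin{lemma}\label{le:coal}
Let both eigenvalues of $M$ be negative. Consider initial states in one class
with $m\to\infty$ and $n=O(m)$. Suppose that
\begin{itemize}
\item[(a)] $\phi(t)^2\le C(1+|z_t|)$ for all $t\ge0$;
\item[(b)] $z_{t_0}\to y\ne0$ for suitable times $t_0=t_0(n,m)\ge0$;
\item[(c)] as $s\to-\infty$, the direction of $y_s=ye^{sM}$ tends to that of
$(\rho_0,1)$, where $\rho_0>0$ is a root of $q$ with
$\sigma_0:=(a-b\rho_0)/(d+b\rho_0)>1/2$.
\end{itemize}
Then $X$ converges in total variation to a law with unbounded support, which
depends only on $y$ and the class.
\end{lemma}

\begin{proof}
Choose $1/2<\alpha<\alpha'<\min(1,\sigma_0)$. Since the eigenvalues are
negative, $|z_t|\ge\eps e^{\eps(t_0-t)}$ for $t\le t_0$. Also $t_0\to\infty$.
By (a) and Chebyshev's inequality on unit intervals, the event
\[
  \mathcal G=\{|Z_t-z_t|\le|z_t|^\alpha\text{ for all }0\le t\le t_0-A\}
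\]
has probability at least $1-Ce^{-\eps A}$. Take $A$ large. Far enough in the
sequence, $z_0$ and $z_{t_0-A}$ lie in a fixed cone $\{0\le W\le CB\}$. The
eigenvalues are real, so the direction of $z_t$ turns monotonically through
an angle less than $\pi$. It therefore stays in this cone in between. On
$\mathcal G$ we thus have $B_t>h$ for $t\le t_0-A$, and $W_{t_0-A}>h'+a$ by
(c). By \eqref{eq:wall}, the urn is still running at time $t_0-A$.

Define the \emph{level} of a vector $v$ by $k(v)=-vM^{-1}(1,1)^\top$. Every
draw lowers it by one. Two states $v=(W,B)$ and $v'$ of the same class and the
same level $k$ satisfy $v'-v=D(r_1-r_2)$ with $D\in\Z$. The probability of a
white draw at $v'$, minus that at $v$, equals $-D\psi$, where
\[
  \psi=\frac{(a+c)B+(d-b)W}{|v|\,|v'|}.
\]
The product $k\psi$ is a continuous function of the two directions. It equals
$\sigma_0$ when both are the direction of $(\rho_0,1)$, because
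\[
  k(\rho_0,1)=\frac{1+\rho_0}{d+b\rho_0},\qquad
  a+c+(d-b)\rho_0=(a-b\rho_0)(1+\rho_0).
\]
So there is a narrow cone $\mathcal C$ around $(\rho_0,1)$ in which
$k\asymp|v|$ and $k\psi\ge\alpha'$. Let the draws at $v$ and $v'$ be decided
by the same uniform variable. Inside $\mathcal C$, the distance $|D|$ then
decreases by one with probability $|D|\psi\ge\alpha'|D|/k$, and otherwise it
does not change.

Increase $A$ if necessary, and fix levels $k_1>k_0\ge2k(y_{-A})$ of the
class. We have $z_{t_0+s}\to y_s$ uniformly on compact intervals. Far enough
in the sequence, $\mathcal G$ therefore implies that the urn passes through
all levels from $k_1$ to $k_0$ inside $\mathcal C$. It also implies that the
state at level $k_1$ is within $Ck_1^\alpha$ of a point $y_s$, $s\le-A$. Since
$\frac{d}{ds}k(y_s)=-|y_s|$ for $s\le-A$, this curve is a Lipschitz function
of the level. So the state at level $k_1$ is within $Ck_1^\alpha$ of a point
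that does not depend on the initial state.

Couple two members of the sequence as above from level $k_1$ downwards. The
probability that both have the properties just described, and have not met
by level $k_0$, is at most
\[
  Ck_1^\alpha\prod_{k_0<k\le k_1}\Bigl(1-\frac{\alpha'}k\Bigr)
  \le Ck_1^\alpha\Bigl(\frac{k_0+1}{k_1}\Bigr)^{\alpha'} .
\]
Let $k_1\to\infty$ and then $A\to\infty$. This shows that the laws of $X$
form a Cauchy sequence in total variation. Interleaving two sequences shows
that the limit depends only on $y$ and the class.

With probability at least $1/2$, the urn visits one of the finitely many
states of its class at level $k_0$ in $\mathcal C$. From there all draws are
black with positive probability. We have $d>0$, since $\delta>0$, and
$d\rho_0+c=\rho_0(a-b\rho_0)>0$. For narrow $\mathcal C$, such a path thus
ends with $X\ge\eps k_0$. As $k_0$ is arbitrarily large, the support is
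unbounded.
\end{proof}

\subsection{Near and below the critical line}

From now on there is a critical line, $m\to\infty$, and the class is fixed.

\smallskip\noindent\textbf{Large urns with $\rho>0$ and
$\theta\to x\in\mathbb R$.} We apply Lemma~\ref{le:coal} with $\rho_0=\rho$.
Condition (a) is \eqref{eq:phi}. Also $n=O(m)$, since $\theta$ is bounded. If
$\sigma<1$, take $t_0=\lambda^{-1}\log m$. By \eqref{eq:mean}, $y_s$ has the
coordinates $(U,S)=(xe^{-\mu s},e^{-\lambda s})$, and (c) holds.

If $\sigma=1$, let $t_0$ be the first time at which $z_{t,2}=1$, and let
$u_0=ue^{-\lambda t_0}$. If $u\le0$, then $t_0\to\infty$ and
$|u_0|=|u|/(m+b|u|t_0)\le1/(bt_0)\to0$. If $u>0$, then $\theta$ is constant
along the mean path, so $\theta=u_0e^{-\lambda/(bu_0)}$. This is an increasing
bijection of $u_0\in(0,\infty)$ onto $(0,\infty)$. In both cases $u_0$ tends to
a limit $u_\infty\ge0$ determined by $x$. Then $y_s$ has the coordinates
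$(U,B)=e^{-\lambda s}(u_\infty,1-bu_\infty s)$, and (c) holds again.

\smallskip\noindent\textbf{Large urns with $\rho=0$ and
$\theta\to x\in\mathbb R$.} Here $c=0$ and $0<a\le d$. Exchanging the colors
gives an urn of Theorem~\ref{th:tri} that is not small. If $n$ is bounded,
then $x=0$, and part (i) of that theorem shows that black survives w.h.p.
If $n\to\infty$, the parameter $g$ of the new urn is
\[
  g'=mK'^{-1/\sigma}-b\sum_{k\le K'}k^{-1/\sigma},\qquad K'=n/a+O(1).
\]
Up to an additive constant and $o(1)$, it equals
$(1+o(1))(a/\theta)^{1/\sigma}$ if $\sigma<1$, and $-(b+o(1))\log\theta$ if
$\sigma=1$. If $x=0$, then $g'\to\infty$, black survives w.h.p., and $X=0$
w.h.p. If $x>0$, then $g'$ converges and $mK'^{-1/\sigma}$ stays away from
zero. The proof of Theorem~\ref{th:tri}(iv) then shows that the absorbing
state converges in total variation, with unbounded support for both colors.

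\smallskip\noindent\textbf{Far below the line.} Let $\rho>0$, $\sigma<1$ and
$u\le-\eps m$. We show that $X$ converges in total variation to a law
$\nu_{-\infty}$ that depends only on the class.

In Type A we have $\mu>0$ and $|z_t|\ge\eps|u|e^{-\mu t}$. So \eqref{eq:phi2}
gives condition (a) of Lemma~\ref{le:coal}. Take $t_0=\mu^{-1}\log|u|$. Then
$y$ has the coordinates $(U,S)=(-1,0)$, that is, $y=\kappa(\rho_0,1)$ with
$\rho_0=c/(b\rho)>0$ the smaller root of $q$. Here $\sigma_0=1/\sigma>1$, and
the lemma applies.

In Type B, $\nu_{-\infty}$ is the point mass at $0$. If $c<0$, then $q$ is
negative on $[0,\rho)$. The mean path reaches $W\le-\eps m$ in bounded time,
keeping $B\ge\eps m$, and \eqref{eq:phi} gives $X=0$ w.h.p. If $c=0$, then
$\lambda=a>\mu=d>0$, and the mean path stays in the cone $0\le W\le\rho B$.
By \eqref{eq:phi2}, the estimate for $\mathcal G$ in the proof of
Lemma~\ref{le:coal} holds with $t_0=d^{-1}\log|u|$. It gives
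$\tau_B\ge d^{-1}\log m-O_P(1)$. By \eqref{eq:tau}, $\tau<\tau_B$ w.h.p., so
again $X=0$ w.h.p.

\smallskip\noindent\textbf{The remaining cases.} Let $u=o(m)$, and suppose
that $\theta\to-\infty$, or that the urn is small and
$\theta\to x\in\mathbb R$. We use Lemma~\ref{le:leave} with $A$ large. If
$\zeta<0$, then the state at time $t_*-A$ is large and far below the line. By
the Markov property and the previous paragraphs, the law of $X$ on this event
tends to $\nu_{-\infty}$. If $\zeta>0$, the limit
$e^{-\lambda s}-\kappa\zeta e^{-\mu s}$ of $B/L$ crosses zero transversally
when $e^{-(\lambda-\mu)s}=\kappa\zeta$. At that time the limit of $W/L$ is
$\zeta e^{-\mu s}=(\kappa^\sigma\zeta)^{1/(1-\sigma)}>0$. By \eqref{eq:wall},
this is also the limit of $X/L$.

The results of this section add up to the following theorem.

\begin{theorem}\label{th:gen}
Let $b>0$ and $ad+bc\ne0$.
\begin{itemize}
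\item[(i)] If $n\to\infty$ and $m^2/n\to\gamma<\infty$, then \eqref{eq:poi}
holds with $J$ asymptotically Poisson with mean $\gamma/(2b)$.
\item[(ii)] If $m\to\infty$ and $m^2/n\to\infty$, and either there is no
critical line or $\theta\to\infty$, then
\[
  \frac{X-\xi}{\sqrt V}\tod\N,
\]
with $\xi$ and $V$ given by \eqref{eq:TV}.
\end{itemize}
In the remaining cases there is a critical line, $m\to\infty$, and the class
is fixed.
\begin{itemize}
\item[(iii)] If the urn is small and $\theta\to x\in\mathbb R$, then
\[
  \frac{X}{(\kappa^\sigma s_m/m^\sigma)^{1/(1-\sigma)}}\tod
  \bigl((x+\N)^+\bigr)^{1/(1-\sigma)} .
\]
The normalization has order $m^{(1-2\sigma)/(2-2\sigma)}$ if $\sigma<1/2$,
and equals $\frac12b\rho(1+\rho)\log m$ if $\sigma=1/2$. Moreover,
$\PP\{X=k\}\to\Phi(-x)\nu_{-\infty}(k)$ for each fixed $k$.
\item[(iv)] If the urn is large and $\theta\to x\in\mathbb R$, then $X$
converges in total variation to a law $\nu_x$ that depends only on $x$ and
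the class. It is the point mass at $0$ if $\rho=x=0$, and it has unbounded
support otherwise.
\item[(v)] If $\theta\to-\infty$, then $X$ converges in total variation to
$\nu_{-\infty}$. This law is the point mass at $0$ in Type B. In Type A it has
unbounded support and depends only on the class.
\end{itemize}
\end{theorem}

For the cannibal urn, $q(r)=(r+1)^2$ and there is no critical line. We find
$T=m/(n+m)$, $\xi=(n+m)e^{-T}$ and $V=(n+m)e^{-2T}(1+T+T^2-e^T)$. Critical
lines do occur in Type A: the urn $a=c=6$, $b=d=1$ has $\rho=3$ and
$\sigma=3/4$.

\smallskip\noindent\textbf{Remark.} Take $c=-b$, $d=a\ne b$ and $n=m$. This is
an OK Corral in which a shot costs the enemy $b$ men and the shooter's own
side $a$ men. Here $\rho=1$ and $\sigma=(a-b)/(a+b)$. For $a<3b$ the number of
survivors has order $m^{(3b-a)/(4b)}$, and $a=0$, $b=1$ gives Kingman's law
$X/m^{3/4}\tod(8/3)^{1/4}\sqrt{\N^+}$. For $a=3b$ we get
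$X/(b\log m)\tod(\N^+)^2$. For $a>3b$ the number of survivors converges
without normalization in each class.

\section{Singular matrices}\label{se:sing}

If $\delta=0$, the urn is of Type B and moves along a line. If $b=0$, then
$d=0$ and $X=0$. If $a=0$, then $c=0$ and $X=n$. Otherwise $u=W-aB/b$ is
conserved, so $X=u^++O(1)$ and only the overshoot is random.

Section~\ref{ss:poi} did not use $\delta\ne0$. Suppose next that $u\to\infty$
and $m^2/n\to\infty$. We apply that section from the first state with
$B\le R\sqrt u$. The number of black draws after it is asymptotically Poisson
with mean $R^2/(2b)$, independently of the past, and the last draw is white
w.h.p. Letting $R\to\infty$ shows that $J$ is asymptotically uniform modulo
$b$. The final value of $B$ is w.h.p.\ the integer in $(h-b,h]$ that is
congruent to $m-dJ$ modulo $b$.

Finally, fix the class, and hence $u$, and let $m\to\infty$. While $B$ is
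large, each color is drawn with probability bounded away from zero. Run two
independent copies, always advancing the one with the larger $B$. They then
come within bounded distance and stay so. The two step lengths are coprime
multiples of the spacing of the class. So from any such position the copies
meet within a bounded number of draws with probability bounded away from
zero. They therefore meet w.h.p.\ before absorption. This proves the
following.

\begin{theorem}\label{th:sing}
Let $ad+bc=0$ and $ab\ne0$, and put $u=n-am/b$. Then $X=u^++O(1)$, and
Theorem~\ref{th:gen}\textup{(i)} remains valid. If $u\to\infty$ and
$m^2/n\to\infty$, then $b(X-u)/a$ is asymptotically uniform on the integers in
$(h-b,h]$ congruent to $m$ modulo $\gcd(b,d)$. If the class is fixed and
$m\to\infty$, then $X$ converges in total variation. If $u\to-\infty$, then
eventually $X=0$.
\end{theorem}

\section{Concluding remarks}

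The classification answers the question of Drmota and Javanian for the urns
of Types A and B. In every case other than Theorem~\ref{th:gen}(ii), either
$X$ is tight after an integer shift, or it has a non-normal limit after
scaling. So the hypotheses of that case are necessary as well as sufficient
for asymptotic normality. In particular, $X$ is asymptotically normal along
all sequences with $m\to\infty$ and $m^2/n\to\infty$ if and only if
\[
  b>0,\qquad c>0,\qquad\text{and}\qquad a\le d\ \text{ or }\ (a-d)^2<4bc .
\]

Some questions remain. We have no closed form for the laws $\nu_x$ and
$\nu_{-\infty}$ in general; they are obtained here as limits of a coupling. We
have not proved local limit theorems in the continuous cases, or rates of
convergence. With three or more colors the martingale estimates are still
available, but paths on a common level are no longer ordered, and
Lemma~\ref{le:coal} would need a different proof.

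\end{document}
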